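\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bc}{\mathbf c}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\fM}{\mathfrak M}
\newcommand{\dirac}{\boldsymbol\delta}
\newcommand{\codim}{\operatorname{codim}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp range for multilinear lacunary maximal averages]{The sharp range for multilinear lacunary maximal averages over curved hypersurfaces}
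\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to the boundary, the exponents for which the $m$-linear lacunary maximal operator is bounded for every compact hypersurface in $\R^{md}$ with $\kappa$ nonvanishing principal curvatures. All $m\ge2$, $d\ge1$ and $1\le\kappa\le md-1$ are covered. This enlarges the range of Cho, Lee and Shuin and removes their assumption $\kappa>(m-1)d$. The proof combines sharp $L^1$-improving estimates with a passage from one scale to all lacunary scales that needs no Sobolev smoothing inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $m\ge2$ and $d\ge1$, and let $\Sigma$ be a compact smooth hypersurface, with or without boundary, in the open unit ball of $\R^{md}$. We assume that at each point at least $\kappa$ principal curvatures are nonzero, where $1\le\kappa\le md-1$. For a tuple $F=(f_1,\dots,f_m)$ of functions on $\R^d$, put
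\[
A_\Sigma F(x)=\int_\Sigma\prod_{j=1}^mf_j(x+y_j)\,d\sigma_\Sigma(y),\qquad
\fM_\Sigma F(x)=\sup_{\ell\in\Z}\Big|\int_\Sigma\prod_{j=1}^mf_j(x+2^\ell y_j)\,d\sigma_\Sigma(y)\Big|,
\]
where $\sigma_\Sigma$ is surface measure. We ask for which exponents the curvature assumption alone implies
\begin{equation}\label{main}
\|\fM_\Sigma F\|_{L^p(\R^d)}\lesssim\prod_{j=1}^m\|f_j\|_{L^{p_j}(\R^d)},\qquad\frac1p=\sum_{j=1}^m\frac1{p_j}.
\end{equation}

In the linear theory one curvature gives every $p>1$. This is due to Calder\'on \cite{Cal} for the sphere and follows from Duoandikoetxea and Rubio de Francia \cite{DR} in general. H\"older's inequality then yields \eqref{main} for $p>1$, so the question concerns $p\le1$. For the sphere, \eqref{main} was proved for all $p_j>1$ by Christ and Zhou \cite{CZ} when $m=2$, $d=1$, by Borges and Foster \cite{BF} when $m=2$, $d\ge2$ (see also \cite{CLS}), and by Gao \cite{Gao} when $m\ge3$, $d\ge2$. The papers \cite{CZ,BF} also treat certain other curves and surfaces. Negative results at $p_j=1$ are in \cite{LLWW,Ver}.

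For general $\Sigma$ with large $\kappa$, Grafakos, He, Honz\'ik and Park \cite{GHHP} obtained the case $p_1=\dots=p_m=2$. The closest earlier result is that of Cho, Lee and Shuin \cite[Theorem 1.6]{CLS}, whose hypotheses are
\begin{equation}\label{CLSrange}
\kappa>(m-1)d,\qquad p_j\le2,\qquad\frac{m+1}2\le\frac1p<1+\frac\kappa{2d}.
\end{equation}
They leave the case $\kappa\le(m-1)d$ open.

The optimal range is described by a finite set of vectors. Let $\bc$ have entries in $\{0,\frac12,1,2,\dots,d\}$. Let $q$ be the number of entries that are at least $1$, let $N$ be the sum of these entries, and let $h$ be the number of entries equal to $\frac12$. If $q\ge2$, set
\[
\cK(\bc)=N-2+(q-2)\min\{d,N-1\}+h .
\]
Let $\cC^m_\kappa$ be the set of such vectors with $m$ entries, $q\ge2$ and $\cK(\bc)\ge\kappa$. Our condition on the exponents is
\begin{equation}\label{cond}
\sum_{j=1}^m\frac{c_j}{p_j'}>1\qquad\text{for every }\bc\in\cC^m_\kappa .
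\end{equation}
The set $\cC_\kappa^m$ is empty only for $(m,\kappa)=(2,2d-1)$. We begin with the single average.

\begin{proposition}\label{prop:L1}
Let $(m,\kappa)\ne(2,2d-1)$. If $1<p_j\le\infty$ satisfy \eqref{cond} and $\sum_j1/p_j\ge1$, then $A_\Sigma$ maps $L^{p_1}\times\dots\times L^{p_m}$ to $L^1$.
\end{proposition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $m\ge2$, $d\ge1$, $1\le\kappa\le md-1$ and $1<p_1,\dots,p_m\le\infty$.
\begin{enumerate}
\item[(i)] If \eqref{cond} holds, then \eqref{main} holds for every $\Sigma$ with at least $\kappa$ nonvanishing principal curvatures.
\item[(ii)] If $\sum_jc_j/p_j'<1$ for some $\bc\in\cC_\kappa^m$, then there is such a $\Sigma$ for which even $A_\Sigma$ does not map $L^{p_1}\times\dots\times L^{p_m}$ to $L^p$.
\end{enumerate}
\end{theorem}

In \cite{CZ,CLS} maximal estimates are derived from single scale estimates by means of a Sobolev smoothing inequality. Under our hypotheses such an inequality can be false. For example, the surface $e^{y_1^1}+e^{y_2^1}=2$ has $\kappa=1$, and its average shows no decay on $f_1=f_2=\exp(\mathrm iRe^{x^1})$ as $R\to\infty$. The next theorem shows that smoothing is not needed.

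\begin{theorem}\label{thm:transfer}
Let $\kappa\ge1$, and replace $\sigma_\Sigma$ by a smooth nonnegative density with compact support in the interior of $\Sigma$. If $A_\Sigma$ maps $L^{q_1}\times\dots\times L^{q_m}$ to $L^1$, where $1\le q_j<\infty$, then \eqref{main} holds whenever $q_j<p_j\le\infty$.
\end{theorem}

Our arguments also extend the spherical results for $d\ge2$ to convex surfaces.

\begin{corollary}\label{cor:convex}
If $d\ge2$ and the second fundamental form of $\Sigma$ is definite, then \eqref{main} holds for all $1<p_j\le\infty$.
\end{corollary}

\begin{remark}
Here are some explicit cases of Theorem \ref{thm:main}.

(a) Let $m=2$. For $\kappa=2d-1$ all $p_1,p_2>1$ are allowed. For $\kappa\le2d-2$ and $p_1=p_2$, condition \eqref{cond} is $1/p<1+\kappa/(\kappa+2)$.

(b) For $m=3$, $\kappa\ge2d$ and $p_1\le p_2\le p_3$, condition \eqref{cond} is
\[
\frac d{p_1'}+\frac{\kappa+1-2d}{p_2'}+\frac1{p_3'}>1 .
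\]

(c) Since $\cK(\bc)\le(d+1)(\sum_jc_j-2)$, it always suffices that $p_j>1+\frac{d+1}{\kappa+d+1}$ for all $j$. Thus one curvature gives $L^2\times\dots\times L^2\to L^{2/m}$. When $\kappa>(m-1)d$ we reach $1/p=m-1-1/d$, whereas \eqref{CLSrange} requires $1/p<1+m/2$.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} is sharp for the class of all $\Sigma$ with $\kappa$ curvatures, and the examples in (ii) are small pieces of hypersurfaces. A particular surface may do better, as Corollary \ref{cor:convex} shows. We do not decide the cases of equality in \eqref{cond}.
\end{remark}

The single scale estimates are multilinear relatives of Littman's $L^p$-improving inequality \cite{Lit}; a different multilinear version, for products of Radon transforms, is due to Rose \cite{Rose}. We prove them by a slicing argument in the spirit of Christ's method of refinements \cite{Ch}. For Theorem \ref{thm:transfer} we show that the adjoint averages at well separated scales are nearly independent, and then use a moment argument modelled on Rosenthal's inequality \cite{Ros}. The stationary phase relations between local frequencies that we use also underlie the smoothing inequalities in \cite{Ch2,CZ}.

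\section*{Notations and definitions}

$\bullet$ Sets and functions are Borel, and $|E|$ is Lebesgue measure. A cube $Q$ has side length $\ell(Q)$ and concentric dilates $aQ$, and $Q_0=[0,1)^d$. The coordinate vectors are $e_j$. The letters $c$ and $C$ denote small and large positive constants.

$\bullet$ A \emph{patch} at $y^\circ\in\Sigma$ is a measure $d\sigma=\chi\,\dirac(\Phi)\,dy$ of mass at most $1$. Here $\Phi$ is a local defining function of a slight extension of $\Sigma$, and $\chi\ge0$ is smooth and supported sufficiently near $y^\circ$. By positivity and compactness it is enough to prove upper bounds for patches. We write $A$ and $\fM$ for the operators of a patch.

$\bullet$ Put $\Psi(z_0,\dots,z_m)=\Phi(z_1-z_0,\dots,z_m-z_0)$, so that
\[
\int f_0\,AF=\int\prod_{j=0}^mf_j(z_j)\,\chi\,\dirac(\Psi)\,dz .
\]
We regard $n_j=\nabla_{z_j}\Psi$ as a function on $\Sigma$. Note that $n_0+\dots+n_m=0$.

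\section{A sublevel set approach to $L^1$-improving estimates}

Translation invariance plays no role in this section. Let $V=V_0\oplus\dots\oplus V_m$ be a sum of Euclidean spaces, where a space of dimension zero has measure one. A \emph{jet} is a pair $(n,H)$ of a linear form and a symmetric bilinear form on $V$. A \emph{cover} of the jet is a family of subspaces $S_j\subset T_j\subset V_j\cap\ker n$ such that
\[
H(S_i,T_j)=0\quad\text{if $i\ne j$, and also if $i=j$ and $T_j=V_j$.}
\]
Its \emph{weight} is the vector $w$ with $w_j=\frac12(\codim S_j+\codim T_j)$, the codimensions being taken in $V_j$. We call $l$ a \emph{fold index} if $n$ vanishes on $V_l$ and $H(v,v)\neq0$ for some $v\in V_l$. For such $v$ put
\[
H^v=H-\frac{H(v,\cdot)\otimes H(v,\cdot)}{H(v,v)} .
\]
Let $\cW_2(n,H)$ be the set of weights of covers. Let $\cW_1(n,H)$ consist of $\cW_2(n,H)$ and all vectors $w+\frac12e_l$, where $l,v$ are as above, $w\in\cW_2(n,H^v)$ and $w_l=0$.

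\begin{proposition}\label{prop:sub}
Let $k\in\{1,2\}$ and $t\in[0,\infty)^{m+1}$. Assume that $w\cdot t\ge1$ for all $w\in\cW_k(n,H)$. If $k=1$, assume also that $t_l\le1$ for every fold index $l$. Then for each $M$ there is $r>0$ with the following property.

Let $\|\nabla\Psi\|_{C^2(B(0,1))}\le M$, and let $(d\Psi(0),D^2\Psi(0))$ be within $r$ of $(n,H)$. Let $E_j\subset V_j\cap B(0,r)$ have positive measure, and put $E=\prod_jE_j$. For $\delta>0$ and $0<\eta\le1$ put
\[
\alpha=|E|^{-1}\,|\{z\in E:\ |\Psi(z)|\le\delta,\ |\nabla\Psi(z)|\ge\eta\}|.
\]
Then
\begin{equation}\label{sub}
\alpha^k/\delta\lessapprox\prod_j|E_j|^{-t_j},
\end{equation}
where $\lessapprox$ allows a factor $C\log^C(2/(\eta|E|))$.
\end{proposition}

We will apply the case $k=1$; the case $k=2$ is needed in its proof. We use induction on $\dim V$, and in each dimension we treat $n\ne0$ before $n=0$. For the zero jet, and so for $\dim V=0$, we have $0\in\cW_k$ and there is nothing to prove.

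The functions constructed below by the implicit function theorem are defined on balls, and have derivative bounds, that depend only on $M$ and $(n,H)$. We extend them by cutoffs. Their jets at $0$ are within $O(r)$ of the stated ones, so the induction hypothesis applies once $r$ is small.

\subsection{The case $n\ne0$}
Put $X=\alpha^k/\delta$. We may assume $X\ge1$, hence $\alpha\ge\delta$. Fix $i$ with $n|_{V_i}\ne0$. Integration in $z_i$ gives
\begin{equation}\label{triv}
X\le\alpha/\delta\lesssim|E_i|^{-1},
\end{equation}
so we may also assume $t_i<1$.

\emph{Step 1. Suppose that $k=1$ and $|E_l|>X^{-1/2}$ for some fold index $l$.}
Choose $v\in V_l$ with $H(v,v)\ne0$. For $z'\perp v$ let $\Psi'(z')$ be the critical value of $s\mapsto\Psi(z'+sv)$. Its jet is the restriction of $(n,H^v)$ to $v^\perp$, and
\[
|\{|s|\le r:|\Psi(z'+sv)|\le\delta\}|\lesssim\delta|\Psi'(z')|^{-1/2}.
\]
Form $E'$ from $E$ by replacing $E_l$ with the ball of radius $r$ in $V_l\cap v^\perp$. By the definition of $\cW_1$, the exponents $t'_l=2$ and $t_j'=t_j/(1-t_l/2)$, $j\ne l$, satisfy the hypothesis with $k=2$ for the jet of $\Psi'$. Let $\Pi=\prod_{j\ne l}|E_j|^{-t_j'}\ge1$. We have $|\nabla\Psi'|\gtrsim1$. So the proportion of $E'$ on which $|\Psi'|\le u$ is $\lessapprox(u\Pi)^{1/2}$ by induction, and it is also $\lesssim u/|E|$. Sum over dyadic $u$, using the second bound for $u<|E|^2$. This gives
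\[
X|E_l|\lesssim\frac1{|E'|}\int_{E'}|\Psi'|^{-1/2}\lessapprox\Pi^{1/2}.
\]
As $t_l\le1$ and $X|E_l|^2>1$, we obtain
$X|E_l|^{t_l}\le(X|E_l|)^{2-t_l}\lessapprox\prod_{j\ne l}|E_j|^{-t_j}$, which is \eqref{sub}.

From now on, if $k=1$ we may assume
\begin{equation}\label{smallfold}
|E_l|\le X^{-1/2}\quad\text{for all fold indices }l.
\end{equation}

\emph{Step 2. Slicing.}
Replace $V_i$ by $V_i\cap\ker n$, restrict $(n,H)$, and replace the $(i,i)$ block of $H$ by zero. Call the result the sliced jet. It has the same fold indices. A cover of the sliced jet is a cover of $(n,H)$, because no condition is imposed on the $(i,i)$ block when $T_i\ne V_i$. The same is true after passing to $H^v$. Hence
\begin{equation}\label{budget}
w\cdot t\ge\vartheta:=1-t_i>0\quad\text{for all $w$ in the set $\cW_k$ of the sliced jet.}
\end{equation}
In particular the sliced jet is nonzero.

Write $z=(z_i,\hat z)$ and $E=E_i\times\hat E$. Since the sliced jet is nonzero, either $|\nabla_{\hat z}\Psi|\gtrsim1$, or $(\Psi,\partial_v\Psi)$ is a submersion for some direction $v$ in the $\hat z$ variables. In both cases the part of $E\cap\{|\Psi|\le\delta\}$ where $|\nabla_{\hat z}\Psi|<\tilde\eta:=c|E|$ has measure at most $\delta|E|/2$. Thus
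\[
Z=E\cap\{|\Psi|\le\delta,\ |\nabla_{\hat z}\Psi|\ge\tilde\eta\}
\]
has measure at least $\alpha|E|/2$.

Let $E_i^*$ be the set of $z_i$ whose fibre in $Z$ has measure at least $\alpha|\hat E|/4$. The part of $Z$ over $E_i^*$ has measure at least $\alpha|E|/4$. So for some $\hat z^*\in\hat E$,
\[
|\{z_i\in E_i^*:|\Psi(z_i,\hat z^*)|\le\delta\}|\ge\alpha|E_i|/4 .
\]
By the coarea formula, some level set of $\Psi(\cdot,\hat z^*)$ meets $E_i^*$ in surface measure $\gtrsim\alpha|E_i|/\delta\ge X|E_i|$. Parametrize it as a graph $\phi$ over $V_i\cap\ker n$. Put
\[
\tilde\Psi(\zeta,\hat z)=\Psi(\phi(\zeta),\hat z),\qquad\tilde E_i=\phi^{-1}(E_i^*),\qquad\tilde E_j=E_j\quad(j\ne i).
\]
Because $\tilde\Psi(\cdot,\hat z^*)$ is constant, the jet of $\tilde\Psi$ is within $O(r)$ of the sliced jet. With the cutoff $\tilde\eta$, the new data satisfy
\begin{equation}\label{sliced}
\tilde\alpha\ge\alpha/4,\qquad|\tilde E_i|\gtrsim X|E_i| .
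\end{equation}

\emph{Step 3.} By \eqref{sliced}, it is enough to prove
\begin{equation}\label{goal}
X^\vartheta\lessapprox\prod_j|\tilde E_j|^{-t_j}.
\end{equation}
If $k=2$, or if $t_l\le\vartheta$ for all fold indices, this is the induction hypothesis with exponents $t/\vartheta$. If $k=1$ and the sum of $t_l$ over the fold indices is at least $2\vartheta$, it follows from \eqref{smallfold}.

In the remaining case exactly one fold index has $t_l>\vartheta$. The number $\vartheta'=2\vartheta-t_l$ is positive and exceeds $t_j$ for every other fold index $j$. Let $t'$ be $t$ with $t_l$ replaced by $\vartheta'$. Then $w\cdot t'\ge\vartheta'$ for the vectors in \eqref{budget}. This is clear if $w_l\ge1$, and if $w_l\le\frac12$ then $w\cdot t'\ge\vartheta-\frac12(t_l-\vartheta')=\vartheta'$. By induction $X^{\vartheta'}\lessapprox\prod_j|\tilde E_j|^{-t_j'}$. By \eqref{smallfold}, $X^{\vartheta-\vartheta'}\le|E_l|^{-(t_l-t_l')}$. The product of these two bounds is \eqref{goal}.

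\subsection{The case $n=0$}
At the cost of a logarithm we restrict to $\epsilon\le|\nabla\Psi|<2\epsilon$, where $\eta\le\epsilon\lesssim r$. If $z^*$ is such a point, the jet of $\epsilon^{-2}\Psi(z^*+\epsilon\,\cdot)$ is within $O(r)$ of some $(n',H)$ with $1\le|n'|\le2$. These jets satisfy the hypotheses, since $\cW_k(n',H)\subset\cW_k(0,H)$ and no new fold index appears. By compactness, the previous case applies uniformly on all cubes of side $c\epsilon$ that contain such a point.

Tile each $V_j$ by cubes of this side. To a cube meeting $E_j$ assign the least dyadic number $\mu_j\in[|E_j|,1]$ that bounds the density of $E_j$ in it. At a further logarithmic cost we fix the $\mu_j$. The selected cubes in $V_j$ have total measure $\lesssim\nu_j:=|E_j|/\mu_j\le1$. Let $Y$ be the union of those products of selected cubes that contain a point $z^*$ as above, and put $\theta=|Y|/\prod_j\nu_j$. Enlarge $E_j$ to density $\mu_j$ in each selected cube and apply the previous case. This gives
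\[
\alpha^k/\delta\lessapprox\theta^k\epsilon^{-2}\prod_j\mu_j^{-t_j}.
\]
It remains to show that $\theta^k\epsilon^{-2}\lesssim\prod_j\nu_j^{-t_j}$.

For a set $I$ of indices let $\varrho(I)$ be the rank of $H$ on $(\bigoplus_{j\in I}V_j)\times V$. Put $\varrho_j=\varrho(\{j\})$ and $\varrho=(\varrho_j)_j$. Since $|\nabla\Psi|\lesssim\epsilon$ on $Y$, integration in the variables $z_j$, $j\in I$, gives $|Y|\le C\epsilon^{\varrho(I)}\prod_{j\notin I}\nu_j$. Write $\theta=C\epsilon^b$ and $\nu_j=\epsilon^{\gamma_j}$. Then $b,\gamma_j\ge0$ and
\begin{equation}\label{rank}
b+\sum_{j\in I}\gamma_j\ge\varrho(I).
\end{equation}
We must show $t\cdot\gamma\ge g:=2-kb$, and we may assume $g>0$.

The cover $T_j=V_j$, $S_j=V_j\cap\ker H$ shows that $t\cdot\varrho\ge2$. So we are done if $\gamma_j\ge g\varrho_j/2$ for all $j$. By \eqref{rank} this inequality holds unless $k=\varrho_j=1$. We may therefore assume that $k=1$, that $l$ minimizes $\gamma_l$ among the indices with $\varrho_l=1$, and that $\gamma_l<g/2$.

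Choose $v\in V_l$ with $Hv\ne0$, and let $S_j=\{u\in V_j:Hu\in\R Hv\}$. Its codimension is $a_j=\varrho(\{l,j\})-1$, and $a_l=0$. We claim that $a\cdot t\ge1$. If $H(v,v)=0$, then $(S_j,S_j)$ is a cover with weight $a$. Otherwise $l$ is a fold index and $(S_j,V_j)$ is a cover of $(0,H^v)$. Then $\frac12a\cdot t+\frac12t_l\ge1$, and the claim follows from $t_l\le1$.

It now suffices to check
\begin{equation}\label{convex}
\gamma_j\ge\gamma_l\varrho_j+(g-2\gamma_l)a_j\quad\text{for all }j,
\end{equation}
since this gives $t\cdot\gamma\ge2\gamma_l+(g-2\gamma_l)=g$. Put $\xi=b+\gamma_l-1\ge0$, so that $g-\gamma_l=1-\xi$. If $a_j=0$, then $\varrho_j\le1$ and \eqref{convex} holds by the choice of $l$. If $a_j=\varrho_j\ge1$, the right side is $(1-\xi)a_j\le a_j-\xi$, and we use \eqref{rank} with $I=\{l,j\}$. If $a_j=\varrho_j-1\ge1$, the right side is at most $\gamma_l+a_j-\xi=\varrho_j-b$, and we use $I=\{j\}$. This proves Proposition \ref{prop:sub}.\qed

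\section{Proof of Proposition \ref{prop:L1}}\label{sec:L1}

\subsection{Covers of translation invariant jets}
Let $V_j=\R^d$ for $0\le j\le m$, and let $\Delta=\{(v,\dots,v)\}\subset V$.

\begin{lemma}\label{lem:alg}
Suppose that $n\ne0$, $n(\Delta)=0$, $H(\Delta,V)=0$, and $H$ has rank at least $\kappa\ge0$ on $\ker n$. Then every element of $\cW_1(n,H)$ is the average of two elements of $\cC_\kappa^{m+1}$.
\end{lemma}

\begin{proof}
Take a cover. Let $J=\{j:T_j\ne\R^d\}$ and $q=\#J$. Put
\[
c_j=\codim T_j,\quad N=\sum_jc_j,\quad\varrho_j=\dim(T_j/S_j),\quad P=\sum_{j\in J}\varrho_j,\quad P'=\sum_{j\notin J}\varrho_j .
\]
Let the subspaces $T_*=\bigcap_jT_j$ and $S_*=\bigcap_jS_j$ of $\R^d$ have codimensions $k$ and $k+g$. The forms $n|_{V_j}$ annihilate $T_j$, sum to zero, and are not all zero. Hence $q\ge2$ and $k\le N-1$.

Since $H(\Delta,V)=0$, each diagonal block of $H$ vanishes on $T_*\times S_j$ and on $S_*\times T_j$. So each of the following lines is a pair of $H$-orthogonal subspaces of $\ker n$:
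\begin{align*}
&\Delta+\Big(\prod_{j\in J}T_*\times\prod_{j\notin J}\R^d\Big)\quad\text{and}\quad\Delta+\prod_jS_j;\\
&\Delta+\Big(\prod_{j\in J}S_*\times\prod_{j\notin J}S_j\Big)\quad\text{and}\quad\Delta+\prod_jT_j .
\end{align*}
Their codimensions in $V$ are $(q-1)k$ and $N+P+P'-k-g$ in the first line, and $(q-1)(k+g)+P'$ and $N-k$ in the second. For an orthogonal pair in $\ker n$ these codimensions add up to at least $\kappa+2$. Thus
\[
\kappa+2\le N+(q-2)k+P'+\min\{P-g,(q-1)g\}.
\]
Let $b=\lfloor P/2\rfloor$. Use the first term of the minimum if $g>b$, and the second if $g\le b$. As $k+g\le d$, in both cases
\begin{equation}\label{alg}
\kappa\le N+b-2+(q-2)\min\{d,N+b-1\}+P'.
\end{equation}

Write $\varrho=u+u'$ as follows. If $j\notin J$ and $\varrho_j=1$, take $u_j=u_j'=\frac12$. Otherwise take $u_j,u_j'\in\{\lfloor\varrho_j/2\rfloor,\lceil\varrho_j/2\rceil\}$, alternating the rounding so that both sums over $J$ are at least $b$. The weight of the cover is the average of $\bc+u$ and $\bc+u'$. In $\cK(\bc+u)$, an index $j\notin J$ contributes $1$ if $\varrho_j=1$, and at least $u_j+\min\{d,u_j+1\}\ge\varrho_j$ if $\varrho_j\ge2$. So \eqref{alg} gives $\cK(\bc+u)\ge\kappa$, and likewise for $u'$.

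For a vector $w+\frac12e_l$, apply this to $(n,H^v)$, which satisfies the hypotheses with $\kappa-1$. The two resulting vectors have $l$-th entry zero, and adding $\frac12e_l$ increases $\cK$ by one.
\end{proof}

\subsection{Single scale estimates}
The jet of $\Psi$ at $(0,y^\circ)$ satisfies the hypotheses of Lemma \ref{lem:alg}. Suppose that $t\in[0,1)^m$ and
\begin{equation}\label{condplus}
\bc\cdot(1,t)\ge1\quad\text{for all }\bc=(c_0,\dots,c_m)\in\cC^{m+1}_\kappa .
\end{equation}
Apply Proposition \ref{prop:sub} with $k=1$, with $E_0$ a ball and $E_1,\dots,E_m$ open, and let $\delta\to0$. For $0<s_j<1-t_j$ the logarithm is absorbed. After translating and summing we get
\begin{equation}\label{L1}
\int_{Q_0}AF\lesssim\prod_{j=1}^m\|f_j\|_{L^1(3Q_0)}^{s_j},\qquad0\le f_j\le1,
\end{equation}
for indicators of open sets. The general case follows from outer regularity, the layer cake formula and Jensen's inequality.

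Assume now \eqref{cond} and $(m,\kappa)\ne(2,2d-1)$. Choose $0\le t_j<1/p_j'$ with $\bc\cdot t\ge1$ on $\cC_\kappa^m$. Then \eqref{condplus} is clear unless $c_0=\frac12$. In that case $\bc'=(c_1,\dots,c_m)$ has $\cK(\bc')\ge\kappa-1$. Raising an entry to the next allowed value increases $\cK$, and $\cK(d,\dots,d)=2(m-1)d-2\ge\kappa$. So some $\bc''\in\cC^m_\kappa$ satisfies $\bc''\le2\bc'$ or $\bc''=\bc'+\frac12e_j$. Either way $\bc'\cdot t\ge\frac12$, which proves \eqref{condplus}.

Hence \eqref{L1} holds with some $s_j>1/p_j$. The layer cake formula and Chebyshev's inequality give $\|AF\|_{L^1(Q_0)}\lesssim\prod_j\|f_j\|_{L^{p_j}(3Q_0)}$. Summing over unit cubes by H\"older's inequality proves Proposition \ref{prop:L1}.\qed

\subsection{The case $(m,\kappa)=(2,2d-1)$}
Here we need an estimate of the more general form
\begin{equation}\label{single}
\lambda\,|\{x\in Q_0:AF(x)>\lambda\}|^\tau\lesssim\prod_{j=1}^m\|f_j\|_{L^1(3Q_0)}^{s_j},\qquad0\le f_j\le1 .
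\end{equation}
If $n_0(y^\circ)\ne0$, then \eqref{single} holds for any $m$ with $s_j=\tau=1$, by integration in $z_0$.

\begin{lemma}\label{lem:exc}
If $(m,\kappa)=(2,2d-1)$ and $0<\theta<1$, then \eqref{single} holds with $s_1=s_2=1-\theta/3$ and $\tau=2-\theta$.
\end{lemma}

\begin{proof}
We may assume $n_0(y^\circ)=0$. The Gauss map is a local diffeomorphism, so $n_0:\Sigma\to\R^d$ is a submersion. Thus $\{|n_0|\sim\epsilon\}$ is covered by $O(\epsilon^{1-d})$ caps of radius $c\epsilon$. Let $A'$ be the average over one cap, and let $I$ be a cube of side $\epsilon$. Integration in $z_0$ gives $\int_IA'F\lesssim\epsilon^{d-2}\int_{I_1}f_1\int_{I_2}f_2$, where $I_1,I_2$ are fixed translates of $CI$. Two applications of Cauchy--Schwarz give
\[
\int_{Q_0}(A'F)^{1/2}\lesssim\epsilon^{d-1}\mu^{1/2},\qquad\mu=\|f_1\|_{L^1(3Q_0)}\|f_2\|_{L^1(3Q_0)} .
\]
The region $|n_0|\le c\lambda$ contributes at most $\lambda/2$ to $AF$. Summing over the caps and over dyadic $\epsilon\gtrsim\lambda$, we find that the level set $G$ in \eqref{single} satisfies $\lambda|G|^2\lesssim\mu\log^2(2/\lambda)$ for $\lambda\le1$. Since also $|G|\le1$, we get $\lambda|G|^2\lesssim\mu^{1-\varepsilon}$ for each $\varepsilon>0$.

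Every $\bc\in\cC^3_{2d-1}$ has $c_0\ge1$ or equals $(\frac12,d,d)$. So \eqref{condplus} holds for $t=(\frac14,\frac14)$, and $\lambda|G|\lesssim\mu^{3/4-\varepsilon}$. Take the geometric mean with weights $1-\theta$ and $\theta$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}(i) and \ref{thm:transfer}}

For $S\subset\{1,\dots,m\}$ write $s_S=\sum_{j\in S}s_j$.

\begin{proposition}\label{prop:multi}
Let a patch with $\kappa\ge1$ satisfy \eqref{single}, where $0<s_j\le1\le\tau$ and no $s_S$ lies in $(1,\tau]$. Then $\fM$ satisfies \eqref{main} whenever $0\le1/p_j<s_j$.
\end{proposition}

Theorem \ref{thm:transfer} follows from the case $\tau=1$ and a partition of unity. Theorem \ref{thm:main}(i) follows by combining the proposition with \eqref{L1} or Lemma \ref{lem:exc}.

\begin{proof}[Proof of Corollary \ref{cor:convex}]
It suffices to show that $w_0\ge1$ for all $w\in\cW_1$, since Proposition \ref{prop:sub} then gives \eqref{L1} for all $s_j<1$. This is clear if $n_0(y^\circ)\ne0$. Otherwise $H$ is definite on $V_0$. For a fold index $l\ne0$ and $v\in V_l$, it is also definite on $V_0\oplus\R v$, so $H^v$ is definite on $V_0$. Since $d\ge2$, covers of these forms have $w_0\ge1$. For $l=0$ the form $H^v$ is nonzero on $V_0$, so it has no cover with $w_0=0$.
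\end{proof}

We now prove Proposition \ref{prop:multi}, using two known results.
\begin{itemize}
\item If $\mu\ge0$ is a compactly supported measure with $|\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-c}$, its lacunary maximal operator is bounded on $L^q$ for all $q>1$ \cite{DR}. By stationary phase this applies to each $y_j$-marginal of $\sigma$.
\item A multi-sublinear operator of restricted weak type $(p_1,\dots,p_m;p)$, with $1/p=\sum_j1/p_j$, for all $(1/p_j)_j$ in an open subset of $(0,1)^m$ is of strong type there \cite{GLLZ}.
\end{itemize}

\subsection{Choice of coordinates}
The \emph{$1$-jet} of a function $a$ on $\Sigma$ consists of its value and differential at $y^\circ$. If the $1$-jet is nonzero, then on a small patch
\begin{equation}\label{sublevel}
\sigma\{|a|\le u\}\lesssim u,
\end{equation}
uniformly over compact families of such $a$. Let $\cJ_j$ be the span of the $1$-jets of the components of $n_j$. Call $j\in\{0,\dots,m\}$ \emph{active} if $\cJ_j\ne0$. Since $\kappa\ge1$, we have $\dim\sum_j\cJ_j\ge2$. At least two of the $n_j(y^\circ)$ are nonzero. We write $x_j$ for a chosen scalar coordinate of $z_j$, and put $a_j=\partial\Psi/\partial x_j$.

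If $n_0(y^\circ)\ne0$, we use \eqref{single} with $s_j=\tau=1$. After relabelling $1,\dots,m$, one of the following holds.
\begin{itemize}
\item[(A)] Exactly two indices are active, one of them is $2$, and $a_2(y^\circ)\ne0$.
\item[(B)] We have $s_1+s_2>\tau$, and for some $l\in\{0,3,\dots,m\}$ the $1$-jets of $a_1,a_2,a_l$ are nonzero and not all proportional.
\item[(C)] For $0\le f_j\le1$ we have $AF\lesssim\prod_j\|f_j\|_{L^1(3Q_0)}^{s_j}$ pointwise on $Q_0$.
\end{itemize}
To see this, suppose that at least three indices are active. If $n_0(y^\circ)\ne0$, let $1,2$ be active. If $n_0(y^\circ)=0$, let $n_1(y^\circ)$ and $n_2(y^\circ)$ be nonzero. In the latter case $AF\lesssim\prod_{j\ne i}\|f_j\|_{L^1(3Q_0)}$ for $i=1,2$, which gives (C) when $s_1+s_2\le1$. So we may assume $s_1+s_2>\tau$. If $\dim(\cJ_1+\cJ_2)\ge2$, choose $a_1,a_2$ with independent $1$-jets and let $l$ be any third active index. Otherwise choose $a_l$ with $1$-jet outside $\cJ_1+\cJ_2$. This gives (B).

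\subsection{Reduction to a separated family of cubes}
Assume $p<\infty$, and fix $0<\varepsilon\le1/10$. Let $f_j=\one_{E_j}$ with $0<|E_j|<\infty$. For small $\lambda>0$ put $K=\lambda^{-\varepsilon}$, and define $\Lambda$ by
\[
\prod_j(|E_j|/\Lambda)^{1/p_j}=\lambda K^{-4}.
\]
We shall prove
\begin{equation}\label{weak}
|\{\fM F>\lambda\}|\lesssim K^2\Lambda=\lambda^{-p-(2+4p)\varepsilon}\prod_j|E_j|^{p/p_j}.
\end{equation}
Since $\fM F\le1$ and $\varepsilon$ is arbitrary, this is restricted weak type at $(\theta/p_j)_j$ for every $0<\theta<1$. The proposition then follows by interpolation, after setting $f_j=1$ for the indices with $p_j=\infty$.

Put $\alpha_j=\min\{1,|E_j|/\Lambda\}$, and replace $E_j$ by $\R^d$ if $\alpha_j=1$. Then
\begin{equation}\label{alphas}
\prod_j\alpha_j^{s_j}\le\lambda K^{-4}.
\end{equation}
Let $M$ be the Hardy--Littlewood maximal operator. Let $M^*f$ be the sum of $Mf$ and the one-dimensional maximal functions of $Mf$ in the coordinate directions. Put
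\[
M_j(x)=Mf_j(x)+\sup_\ell\int M^*f_j(x+2^\ell y_j)\,d\sigma(y).
\]
Then $\|M_j\|_q^q\lesssim|E_j|$ for $q>1$, and $\fM F\le M_j$ a.e. If some $\alpha_j<\lambda^2$, the case $q=2$ gives \eqref{weak}. Otherwise, for $\alpha_j<1$, the case $q=1+\varepsilon$ gives $|\{M_j>c\alpha_j\}|\lesssim K^2\Lambda$. Remove these sets from $\{\fM F>\lambda\}$ and call the rest $G$. If $c$ is small, then:
\begin{equation}\label{density}
\begin{gathered}
\text{if a cube $Q$ meets $G$, then $E_j$ has density at most $\alpha_j$}\\
\text{in every cube of side at least $\ell(Q)$ that meets $5Q$.}
\end{gathered}
\end{equation}
In case (C) the set $G$ is empty, by \eqref{alphas}. We turn to (A) and (B).

We may assume that only finitely many scales occur in $\fM$ and that $G$ is bounded. Partition $G$ into sets $G_Q\subset Q$, with $Q$ dyadic, so that the average at scale $\ell(Q)$ exceeds $\lambda$ on $G_Q$. Fix a dyadic number $\beta\le1$, and consider the cubes with $\beta/2<|G_Q|/|Q|\le\beta$. Set
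\[
r=\lceil2/\varepsilon\rceil,\qquad\eta=(\lambda\beta)^{10},\qquad\rho\sim\eta^{C_1},\qquad\delta_k=\rho^{10k}.
\]
Here $\rho$ is dyadic and $C_1$ is large. The letter $B$ denotes a quantity $\eta^{-C}$, where $C$ may change and may depend on $r$, but not on $C_1$.

Split these cubes into $O(\log(1/\eta))$ families. In each family, cubes of equal size are to have disjoint dilates $5Q$, and different side lengths are to differ by a factor of at least $\rho^{-2}$. Fix a family and let $G'$ be the union of its sets $G_Q$. Thus $\sum_Q|Q|\le2|G'|/\beta$. We will show
\begin{equation}\label{family}
|G'|\lesssim\cE:=\beta^c\log(1/\eta)\Lambda
\end{equation}
for some $0<c<1$. Summing over the families and over $\beta$ then gives \eqref{weak}.

The set $\{\sum_Q\one_{7Q}>1/\eta\}$ has measure at most $|G'|/2$. Discarding the cubes contained in it, we may assume that
\begin{equation}\label{overlap}
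\text{each $5Q$ meets $5Q'$ for at most $1/\eta$ larger cubes $Q'$ of the family.}
\end{equation}
In case (B), multiply $\sigma$ by a smooth cutoff to the region $|a_1|,|a_2|,|a_l|\ge\eta$. By \eqref{sublevel} this removes mass $O(\eta)$. In case (A), leave $\sigma$ unchanged. Let $A_Q$ be the resulting average at scale $\ell(Q)$. Then $A_QF>\lambda/2$ on $G_Q$.

\subsection{Inputs with small overlap}\label{ss:overlap}
Suppose that $0\le g_{j,Q}\le1$ and that $\mu_{j,Q}:=|Q|^{-1}\int_{3Q}g_{j,Q}\lesssim\alpha_j$ for all $j$. Suppose also that $s_S>\tau$ and
\[
\sum_Q|Q|\,\mu_{j,Q}\lesssim\log(1/\eta)\,\alpha_j\Lambda\qquad(j\in S).
\]
Let $\beta_Q|Q|$ be the measure of the part of $G_Q$ where $A_Q(g_{1,Q},\dots,g_{m,Q})>\lambda K^{-4}$. By \eqref{single} and \eqref{alphas},
\[
\beta_Q^\tau\lesssim\prod_{j\in S}(\mu_{j,Q}/\alpha_j)^{s_j}.
\]
Since $\beta_Q\le\beta$, it follows that
\begin{equation}\label{sum}
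\sum_Q\beta_Q|Q|\lesssim\beta^{1-\tau/s_S}\sum_{j\in S}\sum_Q|Q|\,\mu_{j,Q}/\alpha_j\lesssim\cE .
\end{equation}

\subsection{Terms with a smoothed input}
Let $P_\delta f_j$ be the average of $f_j$ over the centred segment of length $2\delta$ in the $x_j$ direction. Let $U_Q$ be the sum of the averages obtained from $A_QF$ by replacing one $f_j$ with $P_{3\delta_k\ell(Q)}f_j$. Here $1\le k\le r$, with $j=2$ in case (A) and $j\in\{1,2\}$ in case (B). We claim that there are sets $G_Q^*\subset G_Q$ with
\begin{equation}\label{smooth}
U_Q\lesssim\lambda K^{-4}\ \text{ on }G_Q^*,\qquad\sum_Q|G_Q\setminus G_Q^*|\lesssim\cE .
\end{equation}

Since $|a_j|\ge\eta$, each summand of $U_Q$ is given at unit scale by a density on $\R^{md}$ whose gradient has total variation at most $B/\delta_k$. Let $\mathbb E_Q$ be conditional expectation on dyadic cubes of side $\delta_{r+1}\ell(Q)$. Replacing all the $f_i$ by $\mathbb E_Qf_i$ changes the summand by at most $B\rho^{10}\le\eta$.

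On $5Q$ we have $\mathbb E_Qf_i\le\alpha_i+g_{i,Q}$, where $g_{i,Q}$ is the restriction of $\mathbb E_Qf_i$ to $5Q\cap\{\mathbb E_Qf_i>\alpha_i\}$. For a point of this set, consider the largest dyadic cube containing it in which $E_i$ has density greater than $\alpha_i$. By \eqref{density} its side lies between $\delta_{r+1}\ell(Q)$ and $\ell(Q)$. So the point occurs for $O(1)$ cubes of the family, and $\sum_Q\int g_{i,Q}\lesssim\alpha_i\Lambda$.

Expand the product. Each term has the input $g_{i,Q}$, or its segment average, for $i$ in some set $S$, and the constant $\alpha_i$ for $i\notin S$. If $s_S>\tau$, apply \eqref{sum}. If $s_S\le1$, H\"older's inequality bounds the term on $G_Q$ by
\[
\prod_{i\notin S}\alpha_i\prod_{i\in S}\min\{1,M_i\}^{s_i}\le\lambda K^{-4}.
\]
This proves \eqref{smooth}.

\subsection{Completion of the proof}
The following two lemmas are proved in Section \ref{sec:lemmas}.

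\begin{lemma}\label{lem:A}
In case (A), $\int_{Q_0}|A(f_1,f_2-P_\delta f_2,f_3,\dots,f_m)|\lesssim\delta^c$ whenever $|f_j|\le1$.
\end{lemma}

\begin{lemma}\label{lem:B}
In case (B), let $|E_1|<\infty$. There are sets $E_{1,Q}\subset E_1$ with $\sum_Q\one_{E_{1,Q}}\lesssim\log(1/\eta)$ and
\[
\sum_Q\int_{G_Q^*}A_Q(\one_{E_1\setminus E_{1,Q}},f_2,\dots,f_m)\lesssim K^2\sum_Q\int_{G_Q^*}(U_Q+\lambda^2)+\eta K|E_1|+\eta\sum_Q|Q| .
\]
The same holds with the indices $1$ and $2$ interchanged.
\end{lemma}

To prove \eqref{family} we may assume $|G'|\ge C\cE$. Then $|G'|\ge\beta\Lambda$, and $G^*=\bigcup_QG_Q^*$ has measure at least $|G'|/2$. In case (A), Lemma \ref{lem:A} and \eqref{smooth} give $\lambda|G^*|\lesssim\eta\sum_Q|Q|\lesssim\eta|G'|/\beta$, which is impossible for small $\lambda$.

In case (B), if $\alpha_1=1$ or $\alpha_2=1$, then $A_QF\le U_Q$, which contradicts \eqref{smooth}. So $|E_1|,|E_2|\le\Lambda$, and the right side in Lemma \ref{lem:B} is $O(\lambda K^{-2}|G'|)$. By Chebyshev's inequality, at least half of $G^*$ consists of points $x\in G_Q^*$ with
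\[
A_Q(\one_{E_{1,Q}},\one_{E_{2,Q}},f_3,\dots,f_m)(x)>\lambda/4 .
\]
Now \eqref{sum} with $S=\{1,2\}$ gives $|G^*|\lesssim\cE$. This proves \eqref{family} and Proposition \ref{prop:multi}.\qed

\section{Proofs of Lemmas \ref{lem:A} and \ref{lem:B}}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:A}}
Let $|f_0|\le\one_{Q_0}$. Put $w=(y_j)_{j\ne2}$ and
\[
F_w(x)=f_0(x)\prod_{j\ne0,2}f_j(x+y_j),\qquad d\sigma_w=\chi\,\dirac(\Phi(\cdot,w))\,dy_2 .
\]
Then $\int f_0\,AF=\int f_2D$, where $D=\int F_w*\sigma_w\,dw$. Since $\sum_jn_j=0$, the two nonzero spaces $\cJ_j$ coincide, so $\dim\cJ_2\ge2$. Hence $n_2\wedge\omega$ has nonzero $1$-jet for every unit vector $\omega\in\R^d$.

Take $\omega=\xi/|\xi|$. Use \eqref{sublevel} where $|n_2\wedge\omega|\lesssim u$, and integrate by parts elsewhere. This gives $\int|\widehat{\sigma_w}(\xi)|\,dw\lesssim u+u^{-2}|\xi|^{-1}$. Choose $u=|\xi|^{-1/3}$. As $\widehat{\sigma_w}$ is bounded, Cauchy--Schwarz and Plancherel give $\|D\|_{H^{1/6}}\lesssim1$. Thus $\|D-P_\delta D\|_2\lesssim\delta^{1/6}$, and the lemma follows.\qed

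\subsection{Local frequencies of the adjoint}
Assume (B), and rescale $Q$ to $Q_0$. Put $f_0=\one_{G_Q^*}$, restrict $f_3,\dots,f_m$ to $3Q$, and define $T$ by
\[
\int g\,Tf=\int f_0\,A_Q(g,f,f_3,\dots,f_m).
\]
The next lemma writes the high frequency part of $Tf$ as an absolutely convergent sum of local waves. Property \eqref{P3} says that no frequency persists over a large part of $Q$. This is where curvature is used.

\begin{lemma}\label{lem:waves}
Let $|u|\le\one_{3Q}$, $\delta\le\rho^{20}$ and $b=u-P_\delta u$. Then $Tb=\sum_\nu h_\nu+O(\rho)\one_{5Q}$, with the following properties. For each $\nu$ there are a real number $\xi_\nu$ with $|\xi_\nu|\ge\rho^3/\delta$ and a function $m_\nu=c_\nu\one_{3I_\nu}$, where $I_\nu$ is a dyadic cube of side $\rho$ and $3I_\nu\subset5Q$, such that
\begin{gather}
|h_\nu|\le m_\nu,\qquad|(\partial_{x_1}-\mathrm i\xi_\nu)h_\nu|\le\rho|\xi_\nu|m_\nu,\qquad\sum_\nu m_\nu\le B,\label{P1}\\
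\sum_{\nu:\,|\xi_\nu-\zeta|\le v|\xi_\nu|}\int m_\nu\le Bv^{1/2}|Q|\qquad(\zeta\in\R,\ v\ge\rho).\label{P3}
\end{gather}
\end{lemma}

\begin{proof}
Take a smooth partition of unity on $\R\setminus\{0\}$ adapted to the intervals $|\xi-\omega|\le2\rho|\omega|$, where $\omega\in\pm e^{\rho\Z}$. Let $b_\omega$ be the corresponding Fourier projections of $b$ in the variable $x_2$, and let $f_{l,\omega}$ be those of $f_l$ in $x_l$. The sum of the projections with $|\omega|<\rho^2/\delta$ has a kernel of $L^1$ norm $O(1/\rho)$. By Bernstein's inequality, it maps $b$ to a function that is $O(\rho)$. So we keep only $|\omega|\ge\rho^2/\delta\ge\rho^{-18}$.

Decompose the integral defining $T$ by a smooth partition of unity adapted to the dyadic cells $\Gamma=\Gamma_0\times\dots\times\Gamma_m$ of side $\rho$, and keep the cells that contribute. By translation invariance, the cells with a given $\Gamma_j$ correspond to boundedly overlapping $O(\rho)$-balls in $\Sigma$. There are $O(\rho^{1-md})$ of them.

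On a cell, solve $\Psi=0$ as $x_2=\psi$. The derivatives of $\psi$ up to any fixed order are at most $B$. For $j=1,l$ we have $\partial\psi/\partial x_j=r_j+O(B\rho)$, where $r_j$ is the value of $-a_j/a_2$ at a chosen point of the cell. Note that $1/B\le|r_j|\le B$. Call $\omega'$ \emph{related} to $(\Gamma,\omega)$ if $|\omega'+\omega r_l|\le B\rho|\omega|$, with a sufficiently large $B$. For fixed $\Gamma$, each of $\omega,\omega'$ leaves at most $B$ choices for the other.

Consider $b_\omega|_{x_2=\psi}$ times the amplitude of the cell as a function of $x_l$. Expand $b_\omega$ by Fourier inversion in $x_2$ and integrate by parts four times in $x_l$. For $|\zeta-\omega r_l|\ge\frac12B\rho|\omega|$, the Fourier transform of this function at $\zeta$ is at most
\[
B|\omega|\,\rho\,(\rho|\zeta-\omega r_l|)^{-4}.
\]
So replacing $f_l$ by the sum of the related $f_{l,\omega'}$ changes the $x_l$ integral by at most $B\rho^{-6}|\omega|^{-2}$. After integration in the other variables and summation over $\Gamma$ and $\omega$, this error is $O(\rho)$.

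Let $\nu=(\Gamma,\omega,\omega')$ run over the related triples. Let $h_\nu$ be the contribution of $\Gamma$ with inputs $b_\omega$ and $f_{l,\omega'}$, and put $I_\nu=\Gamma_1$ and $\xi_\nu=\omega r_1$. Let $X_\omega(\Gamma_2)$ and $Y_{\omega'}(\Gamma_l)$ be the $L^2$ averages over $3\Gamma_2$ and $3\Gamma_l$ of
\[
|b_\omega|+\frac{|(\partial_{x_2}-\mathrm i\omega)b_\omega|}{\rho|\omega|}\qquad\text{and}\qquad|f_{l,\omega'}|,
\]
respectively. Summing over the frequencies that occur, we have
\begin{equation}\label{bessel}
\sum_\omega X_\omega(\Gamma_2)^2+\sum_{\omega'}Y_{\omega'}(\Gamma_l)^2\lesssim1 .
\end{equation}
Indeed, Plancherel's theorem handles the parts of the inputs in $5\Gamma_2$ and $5\Gamma_l$. The remaining parts are negligible, because the kernels decay rapidly at scales $(\rho|\omega|)^{-1},(\rho|\omega'|)^{-1}\le\rho^{16}$.

For fixed $z_1$, the $z_2$- and $z_l$-marginals of $\dirac(\Psi)$ on the cell have densities at most $B\rho^{md-1-d}$. To see this, solve for $x_l$ and for $x_2$, respectively. By Cauchy--Schwarz, the first bound in \eqref{P1} holds with
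\[
c_\nu=B\rho^{md-1}X_\omega(\Gamma_2)Y_{\omega'}(\Gamma_l).
\]
The second bound holds too. After substituting $x_2=\psi$, the variable $x_1$ appears only in $\psi$ and in the amplitude, and the derivative of the amplitude is at most $B/\rho$. The third bound follows from \eqref{bessel} and the count of cells.

For \eqref{P3}, suppose first that the $1$-jets of $a_1,a_2$ are independent, and fix $\Gamma_2$ and $\omega$. The condition on $\xi_\nu$ implies $|\omega a_1+\zeta a_2|\lesssim v(|\omega|+|\zeta|)$ on the cell. By \eqref{sublevel}, applied on a slightly larger patch, only $O(v\rho^{1-md})$ cells qualify. Cauchy--Schwarz in $\nu$ and \eqref{bessel} now give \eqref{P3}. Otherwise the $1$-jets of $a_1,a_l$ are independent. Then we fix $\Gamma_l$ and $\omega'$, and argue in the same way from $\xi_\nu=-\omega'(a_1/a_l)(1+O(B\rho))$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:B}}

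\emph{Step 1. A positive majorant with a frequency gap.}
Rescale $Q$ to $Q_0$. For $1\le k\le r$, let $u$ be the indicator of the set of points of $E_2\cap3Q$ where
\[
P_{2\delta_{k+1}}f_2\le K(P_{2\delta_k}f_2+\lambda^2).
\]
Since $K^r\lambda^2\ge1$, these $r$ sets cover $E_2\cap3Q$. So it suffices to fix $k$, prove the estimate with $u$ in place of $f_2$ on the left, and take the union over $k$ of the resulting sets $E_{1,Q}$.

If $P_{\delta_{k+1}}u(z)>0$, then $u=1$ at some point of the averaging segment. The defining inequality at that point gives
\[
P_{\delta_{k+1}}u\le\bar f:=3K(P_{3\delta_k}f_2+\lambda^2).
\]
Put $D_Q=T(\bar f+u-P_{\delta_{k+1}}u)$. Then $D_Q\ge Tu\ge0$. Solving $\Psi=0$ for $x_2$ shows that $T\bar f$ has Lipschitz constant at most $B/\delta_k$. Let $L_Q$ be equal, on each dyadic cube $R$ of side $\rho^2\delta_k$, to the infimum of $T\bar f$ over $R$. By Lemma \ref{lem:waves},
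\begin{equation}\label{decomp}
D_Q=L_Q+\sum_\nu h_\nu+O(\rho)\one_{5Q},\qquad|\xi_\nu|\ge\frac1{\rho\,\ell(R)} .
\end{equation}
Now undo the rescaling. The statements \eqref{P1}, \eqref{P3} and \eqref{decomp} keep their form. We have $0\le L_Q\lesssim K\one_{5Q}$ and
\begin{equation}\label{masses}
\int D_Q\lesssim K|G_Q^*|,\qquad\int_{E_1}L_Q\lesssim K\int_{G_Q^*}(U_Q+\lambda^2).
\end{equation}

For a dyadic number $\theta$, let $w_Q^\theta$ be the indicator of the set where
\[
\theta/2<\eta+\sum_{\ell(Q')\ge\ell(Q)}L_{Q'}\le\theta .
\]
By \eqref{overlap} only $\eta\le\theta\le\eta^{-2}$ occur. Moreover $\sum_\theta w_Q^\theta=1$ and $\sum_Qw_Q^\theta L_Q\le\theta$.

\emph{Step 2. Approximate independence.}
We claim that for $2\le n\le r$,
\begin{equation}\label{indep}
\sum_{\ell(Q_1)>\dots>\ell(Q_n)}\Big|\int w_{Q_1}^\theta\cdots w_{Q_n}^\theta\,D_{Q_1}\cdots D_{Q_{n-1}}(D_{Q_n}-L_{Q_n})\Big|\le B\rho^{1/(4r)}\sum_Q|Q| .
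\end{equation}
Expand by \eqref{decomp}. By \eqref{overlap} and \eqref{P1}, the sum of the absolute values of all terms is at most $B$ at each point, even with $m_\nu$ in place of $h_\nu$. The terms containing an $O(\rho)$ factor therefore contribute at most $B\rho\sum_Q|Q|$.

Every other term contains a product $h=\prod_{i\in I}h_{\nu_i}$ with $n\in I$. Write $\xi_i=\xi_{\nu_i}$ and $\bar m=\prod_{i\in I}m_{\nu_i}$. The function $\bar m$ and all remaining factors are constant on each of the cubes $R$ belonging to $Q_n$. By \eqref{P1} and integration in $x_1$,
\[
\Big|\sum_{i\in I}\xi_i\Big|\,\Big|\int_Rh\Big|\lesssim\Big(\rho\max_i|\xi_i|+\frac1{\ell(R)}\Big)\int_R\bar m\lesssim\rho\max_i|\xi_i|\int_R\bar m .
\]
So the terms with $|\sum_i\xi_i|\ge\rho^{1/2}\max_i|\xi_i|$ contribute at most $B\rho^{1/2}\sum_Q|Q|$.

For a remaining term, put $v=\rho^{1/(2r)}$ and choose $i\in I$ maximizing $v^{-i}|\xi_i|$. Then $|\xi_j|\le v|\xi_i|$ for $j>i$, and $\max_j|\xi_j|\le v^{1-r}|\xi_i|$. Hence
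\[
\Big|\xi_i+\sum_{j\in I,\ j<i}\xi_j\Big|\le rv|\xi_i| .
\]
Bound the factors with index greater than $i$ pointwise; their sum is at most $B$. Now fix $Q_i$. By \eqref{overlap} there are at most $B$ choices for the larger cubes. For each of them, the set $5Q_i$ meets only $O(1)$ different cubes $3I_\nu$, by the separation of scales. So the coefficients $c_\nu$ of its waves that meet $5Q_i$ sum to at most $B$. Once these waves are fixed, \eqref{P3} bounds the sum over $\nu_i$ by $Bv^{1/2}|Q_i|$. This proves \eqref{indep}.

\emph{Step 3. Moments.}
Let $\pi_n^\theta$ be the $n$-th elementary symmetric polynomial of the nonnegative functions $w_Q^\theta D_Q$. For different cubes of equal size these functions have disjoint supports. So \eqref{indep} and $\sum_Qw_Q^\theta L_Q\le\theta$ give
\[
\int\pi_n^\theta\le\theta\int\pi_{n-1}^\theta+B\rho^{1/(4r)}\sum_Q|Q| .
\]
Iterate, sum over $\theta$, and take $C_1$ large. We obtain
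\begin{equation}\label{moment}
\sum_\theta\theta^{1-r}\int\pi_r^\theta\le\sum_Q\int D_Q+\eta\sum_Q|Q| .
\end{equation}

Let $E_{1,Q}$ be the set of points of $E_1$ at which, for some $\theta$, the term $w_Q^\theta D_Q$ is among the $r-1$ largest of the terms $w_{Q'}^\theta D_{Q'}$. Ties are broken by a fixed order. These sets have overlap $O(\log(1/\eta))$.

Let $S_\theta$ be the sum of the terms other than the $r-1$ largest. Choosing $r$ distinct terms one after another shows that $S_\theta^r\le r!\,\pi_r^\theta$. Also $S_\theta=0$ unless $\theta<2(\eta+\sum_QL_Q)$. Separating the cases $S_\theta\le K\theta$ and $S_\theta>K\theta$, we find
\[
\sum_Q\int_{E_1\setminus E_{1,Q}}D_Q\le\sum_\theta\int_{E_1}S_\theta\le4K\int_{E_1}\Big(\eta+\sum_QL_Q\Big)+r!\,K^{1-r}\sum_\theta\theta^{1-r}\int\pi_r^\theta .
\]
The lemma follows from \eqref{masses}, \eqref{moment} and $K^{-r}\le\lambda^2$. Condition (B) is symmetric in the indices $1$ and $2$, which gives the last assertion.\qed

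\section{Proof of Theorem \ref{thm:main}(ii)}

Fix $\bc\in\cC_\kappa^m$, with $q,N,h$ as in the introduction. Put $J=\{j:c_j\ge1\}$ and $k=\min\{d,N-1\}$. Then $c_j\le k$. For $x\in\R^d$, let $x'$ denote its first $k$ coordinates.

Since $N>k$, there are $N$ vectors in $\R^k$ with sum zero, any $k$ of which are independent. Divide them into groups of sizes $c_j$, $j\in J$. Let $\nu_j\ne0$ be the sum of the $j$-th group, and let $T_j\subset\R^k$ be the orthogonal complement of its span. Then $\sum_j\nu_j=0$ and $\bigcap_jT_j=0$. The manifold
\[
Z_j=\{v+|v|^2\nu_j:v\in T_j\}
\]
has codimension $c_j$ in $\R^k$. Near the origin define
\[
W=\{y\in\R^{md}:\ \text{for some small }x'\in\R^k,\ y_j'+x'\in Z_j\text{ for all }j\in J\}.
\]
The parametrization $y_j'=v_j+|v_j|^2\nu_j-x'$, with the other coordinates free, is an immersion because $\bigcap_jT_j=0$. So $W$ is a manifold of codimension $N-k$, and there is a smooth map $X(y)$ equal to $x'$ on $W$.

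The vector with components $\nu_j$ in the variables $y'_j$ is normal to $W$ at $0$. Choose defining functions $G_0,\dots,G_e$ of $W$, where $e=N-k-1$, such that $\nabla G_0(0)$ is this vector. For linear forms $L_a$ to be chosen, put
\[
\Phi(y)=G_0(y)+\sum_{j:\,c_j=1/2}\big(y_j^1+X^1(y)\big)^2+\sum_{a=1}^eG_a(y)L_a(y).
\]
Differentiating $G_0=0$ twice along $W$ shows that $D^2G_0(0)$ restricts to $-2\sum_j|\nu_j|^2|v_j|^2$ on the tangent space of $W$. Hence $D^2\Phi(0)$ has rank $qk-N+h$ on this space, which has codimension $e$ in $\ker d\Phi(0)$.

By the choice of the $L_a$ we can realize any symmetric extension of this form to $\ker d\Phi(0)$. Pair new directions with null vectors as long as possible, and take the form nondegenerate on any new directions that remain. The resulting rank is
\[
\min\{qk-N+h+2e,\ md-1\}=\min\{\cK(\bc),\ md-1\}\ge\kappa .
\]
Thus a small compact neighbourhood $\Sigma$ of $0$ in $\{\Phi=0\}$ has at least $\kappa$ nonvanishing principal curvatures.

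Define sets $E_j$ inside a small fixed ball as follows. For $j\in J$, take the $\delta$-neighbourhood of $Z_j\times\R^{d-k}$. For $c_j=\frac12$, take $\{|z^1|\le\delta^{1/2}\}$. For $c_j=0$, take the whole ball. Let $f_j$ be the indicator of the $C\delta$-neighbourhood of $E_j$. Then $|E_j|\sim\|f_j\|_1\sim\delta^{c_j}$.

If $x$ is small and $x+y_j\in E_j$ for all $j$, then $y$ is within $O(\delta)$ of $W$ and $X(y)=x'+O(\delta)$. Hence $|\Phi(y)|\lesssim\delta$, and $y$ is within $O(\delta)$ of $\Sigma$. It follows that
\[
A_\Sigma F(x)\gtrsim\delta^{\sum_jc_j-1}
\]
on a ball independent of $\delta$. Boundedness of $A_\Sigma$ would give $\delta^{\sum_jc_j-1}\lesssim\delta^{\sum_jc_j/p_j}$ as $\delta\to0$, that is, $\sum_jc_j/p_j'\ge1$.\qed

\begin{thebibliography}{99}
\bibitem{BF} T. Borges and B. Foster, \emph{Bounds for lacunary bilinear spherical and triangle maximal functions}, arXiv:2305.12269.
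\bibitem{Cal} C. P. Calder\'on, \emph{Lacunary spherical means}, Illinois J. Math. 23 (1979), 476--484.
\bibitem{CLS} C. Cho, J. B. Lee and K. Shuin, \emph{$L^p$ improving properties and maximal estimates for certain multilinear averaging operators}, arXiv:2306.04196.
\bibitem{Ch} M. Christ, \emph{Convolution, curvature, and combinatorics: a case study}, Internat. Math. Res. Notices 1998, no. 19, 1033--1048.
\bibitem{Ch2} M. Christ, \emph{On trilinear oscillatory integral inequalities and related topics}, arXiv:2007.12753.
\bibitem{CZ} M. Christ and Z. Zhou, \emph{A class of singular bilinear maximal functions}, J. Funct. Anal. 287 (2024).
\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986), 541--561.
\bibitem{Gao} X. Gao, \emph{Lebesgue bounds for multilinear spherical and lacunary maximal averages}, arXiv:2411.11255.
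\bibitem{GHHP} L. Grafakos, D. He, P. Honz\'ik and B. J. Park, \emph{On pointwise a.e. convergence of multilinear operators}, Canad. J. Math. 76 (2024).
\bibitem{GLLZ} L. Grafakos, L. Liu, S. Lu and F. Zhao, \emph{The multilinear Marcinkiewicz interpolation theorem revisited: the behavior of the constant}, J. Funct. Anal. 262 (2012), 2289--2313.
\bibitem{LLWW} S. Lee, J. Li, C. Wen and L. Wu, \emph{Failure of the $H^1\times H^1\to L^{1/2,\infty}$ estimate for the lacunary bilinear spherical maximal function}, arXiv:2610.40100.
\bibitem{Lit} W. Littman, \emph{$L^p$--$L^q$ estimates for singular integral operators arising from hyperbolic equations}, Proc. Sympos. Pure Math. 23 (1973), 479--481.
\bibitem{Rose} A. Rose, \emph{A multilinear version of Phong--Stein rotational curvature}, arXiv:2612.00843.
\bibitem{Ros} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. 8 (1970), 273--303.
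\bibitem{Ver} V. Vergara, \emph{Strong-type endpoint obstructions for bilinear spherical maximal operators}, arXiv:2610.14201.
\end{thebibliography}

\end{document}
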